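\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tA}{\tilde A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\eu}{\operatorname{eu}}

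\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Goresky--MacPherson duality for arbitrary Koszul algebras}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Braden, Licata, Phan, Proudfoot, and Webster proved that a flexible standard Koszul algebra and its dual give rise, through the centers of their universal deformations, to perpendicular subspace arrangements. We extend this duality to every finite-dimensional Koszul algebra of finite global dimension. Quasi-heredity is not needed, and neither is flexibility, provided that the dual algebra is given its largest flexible deformation. For an arbitrary Koszul algebra the two centers are still dual in degree two, and every polynomial relation among the degree two elements of one center induces a ring homomorphism into it from the whole even part of the other. As a consequence, under either a reducedness or a finiteness hypothesis, the perpendicular subspaces generalize to projectively dual cones.
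\end{quote}}

\section{Introduction}

A torus action with finitely many fixed points determines an arrangement of linear subspaces in the second equivariant homology group, one for each fixed point. Goresky and MacPherson \cite{GM} found that the arrangement of a partial flag variety of type A is perpendicular to that of a Springer fiber. An algebraic explanation was given by Braden, Licata, Phan, Proudfoot, and Webster \cite{BLPPW}. They constructed a universal flat graded deformation $\tA$ of a Koszul algebra $A$, whose base is the degree two part $Z(A^!)_2$ of the center of the dual algebra. They then made two assumptions:
\begin{itemize}
\item $A$ is {\bf standard Koszul}, that is, finite-dimensional and quasi-hereditary, with standard modules that have linear projective resolutions;
\item the deformation $\tA$ is {\bf flexible}, that is, $Z(\tA)_2\to Z(A)_2$ is onto. In this case $A$ is also called flexible.
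\end{itemize}
Under the first assumption, the central characters of the deformed standard modules make $Z(\tA)$ into a {\bf localization algebra} (Definition \ref{def:loc}), and so define an arrangement in $Z(\tA)_2^*$. Under both, their main theorem \cite[1.2]{BLPPW} says that $A^!$ is flexible and that the arrangements of $A$ and $A^!$ are perpendicular.

This theorem was applied to symplectic duality in \cite[\S 10.6]{BLPW}, and a geometric counterpart has recently been proved for bow varieties by Lyu and Rim\'anyi \cite{LR}. We know of no extension of the algebraic theorem itself, although analogues of category $\mathcal O$ that are not quasi-hereditary do occur \cite{KM}. The purpose of this paper is to find the form that the duality takes when both assumptions are dropped, and to carry it beyond degree two.

Let $A$ be any Koszul algebra given by a finite connected quiver with relations. It may be infinite-dimensional. Let $\tA$ be its universal deformation, and put
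\[V:=\operatorname{Im}\big(Z(\tA)_2\to Z(A)_2\big).\]
Thus $V$ is a subspace of the base of the universal deformation of $A^!$. We write $\tA^!$ for the restriction of that deformation to $V$; it is universal precisely when $A$ is flexible. Our first result (Corollary \ref{cor:pairing}) has no further hypotheses.

\begin{theorem}\label{first}
The subspace $V$ is the largest one over which the deformation of $A^!$ is flexible. In particular, $A$ is flexible if and only if $A^!$ is. In all cases there is a canonical perfect pairing between $Z(\tA)_2$ and $Z(\tA^!)_2$.
\end{theorem}

To obtain arrangements without standard modules, we use the simple modules of the generic fiber. This gives the following generalization of Theorems 1.1 and 1.2 of \cite{BLPPW} (Corollary \ref{cor:GM}).

\begin{theorem}\label{second}
If $A$ is finite-dimensional and has finite global dimension, then $Z(\tA)$ and $Z(\tA^!)$ are canonically localization algebras, each with as many characters as $A$ has simple modules. They are dual with respect to the pairing of Theorem \ref{first}.
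\end{theorem}

The statement is false for $A=\C[a,b]/(a^2,b^2)$, where $Z(\tA)$ has no characters at all (Example \ref{ex:conic}). Something must therefore replace the arrangement in general. Let
\[J:=\ker\big(\Sym Z(\tA)_2\to Z(\tA)\big),\]
and let $X$ be the subscheme of $E:=Z(\tA)_2^*$ defined by $J$. In the setting of Theorem \ref{second}, the support of $X$ is the union of the subspaces of the arrangement. Define $X^!$ in the same way. By Theorem \ref{first}, we may identify $Z(\tA^!)_2$ with $E$ and regard $X^!$ as a subscheme of $E^*$. Our next result (Theorem \ref{thm:gauss} and Corollary \ref{cor:tangent}) again holds for every $A$. It involves the center in all even degrees, and it is new even for flexible standard Koszul algebras.

\begin{theorem}\label{third}
Every $f\in J$ determines a ring homomorphism $\gamma_f\colon Z(\tA^!)_{\ev}\to Z(\tA)$ that takes each $v\in Z(\tA^!)_2=E$ to the directional derivative $\partial_vf$. Consequently, every linear form that vanishes on a Zariski tangent space of $X$ is a point of $X^!$. The same holds with the two sides exchanged.
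\end{theorem}

\begin{example}
The first dual pair considered in \cite{BLPPW} has deformed centers
\[\C[b_1,b_2,b_3]/(b_1b_2b_3)\qquad\text{and}\qquad \C[c_1,c_2,c_3]/(c_1c_2,c_1c_3,c_2c_3),\]
where the $b_i$ and the $c_i$ are dual bases. The relation $f=b_1b_2b_3$ gives the homomorphism $(c_1,c_2,c_3)\mapsto(b_2b_3,b_1b_3,b_1b_2)$, and the relation $f=c_1c_2$ gives $(b_1,b_2,b_3)\mapsto(c_2,c_1,0)$.
\end{example}

For an irreducible closed cone $Y\subset E$, let $Y^\vee\subset E^*$ be the projectively dual cone. If $Y$ is linear, then $Y^\vee=Y^\perp$. Our last result (Corollary \ref{cor:proj}) is thus a nonlinear version of Theorem \ref{second}.

\begin{theorem}\label{fourth}
Suppose either that $X$ and $X^!$ are generically reduced, or that $\tA$ and $\tA^!$ are finitely generated modules over $\Sym Z(\tA)_2$ and $\Sym Z(\tA^!)_2$. Then there are irreducible closed cones $Y_1,\dots,Y_r\subset E$ such that, as sets,
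\[X=Y_1\cup\dots\cup Y_r\qquad\text{and}\qquad X^!=Y_1^\vee\cup\dots\cup Y_r^\vee.\]
\end{theorem}

\noindent We do not know whether this conclusion can fail when neither hypothesis holds.

\begin{remark}
Several of our tools have well-known models. The correspondence between central elements and deformations comes from \cite{P,BG}. The pairing of Theorem \ref{first} is read off from the square of a Dirac element in $\tA\otimes\tA^!$. When one of the factors is a Clifford algebra this is a formula of Parthasarathy type, as in \cite{C,F}, and a related curvature formula for a quadratic algebra and the dual of a quadric quotient appears in \cite{G}. The map $\gamma_f$ is analogous to the homomorphism of centers in Vogan's conjecture \cite{HP}, and its construction uses the higher homotopies and operators of Eisenbud \cite{E}. Finally, projective duals arise in a similar way in Kuznetsov's homological projective duality \cite{K1}, which we do not use.
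\end{remark}

\section{Deformations and localization algebras}\label{sec:prelim}

In this section we fix conventions and recall what we need from \cite{BLPPW}. Unadorned tensor products are over $\C$.

Fix a finite connected quiver with vertex set $\cI$, and let $n=|\cI|$. Let $R$ be the span of the vertex idempotents $e_\al$ and $M$ the span of the arrows. Let $A=T_R(M)/\langle W\rangle$ be Koszul, where $W\subset M\otimes_RM$ is a sub-bimodule. The dual algebra $A^!$ has a generator $a^*$ for each arrow $a$, with the \emph{same} source and target as $a$. Its space of relations is $W^\perp$, where the paths $a^*c^*$ form the basis dual to the paths $ac$. This is the opposite of the algebra called $A^!$ in \cite{BLPPW}, which makes no difference to centers.

We use the following standard facts \cite[\S 2]{BGS}. The algebra $A^!$ is Koszul, and it is finite-dimensional if and only if $A$ has finite global dimension. The matrices $\Hilb_A(t)_{\al\be}=\sum_i t^i\dim e_\al A_ie_\be$ satisfy
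\begin{equation}\label{eq:hilb}
\Hilb_{A^!}(-t)\Hilb_A(t)=1.
\end{equation}

Let $V^!\subset Z(A^!)_2$ be a subspace with basis $y_1,\dots,y_q$. Let $u_1,\dots,u_q$ be the dual basis of $U:=(V^!)^*$, and let $S=\Sym U$, with $U$ in degree two. The {\bf deformation of $A$ over $V^!$} is the quotient $\tA$ of $T_R(M)\otimes S$ by the relations
\begin{equation}\label{eq:rel}
w=\sum_j\langle w,y_j\rangle\,u_je_\al\qquad\text{for } w\in e_\al We_\be .
\end{equation}
The right side vanishes if $\al\ne\be$, since $y_j$ commutes with $R$.

\begin{theorem}\label{thm:flat}{\em\cite[4.1 \& 4.2]{BLPPW}}
The algebra $\tA$ is flat over $S$. If $V^!=Z(A^!)_2$, then every flat graded deformation of $A$ with parameters in degree two is obtained from $\tA$ by a unique linear base change.
\end{theorem}

Being graded, each $e_\al\tA e_\be$ is then a free $S$-module, and a homogeneous lift of a homogeneous basis of $e_\al Ae_\be$ is a basis for it.

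We will need the deformed Koszul complex. Let $N_1$ be a right $\tA$-module and $N_2$ a left $\tA$-module. For $a\in\tA$, we write $a'$ and $a''$ for the operators $n_1\otimes n_2\mapsto n_1a\otimes n_2$ and $n_1\otimes n_2\mapsto n_1\otimes an_2$. Put
\[C_i(N_1,N_2)=\bigoplus_{\al,\be}\Hom_\C\big(e_\al A^!_ie_\be,\;N_1e_\al\otimes_Se_\be N_2\big).\]
For $\phi\in C_i$, summing over all arrows, define
\begin{equation}\label{eq:d}
(d'\phi)(b)=\sum_aa'\phi(a^*b),\qquad (d''\phi)(b)=\sum_aa''\phi(ba^*),\qquad d\phi=d'\phi+(-1)^id''\phi .
\end{equation}
The operators $d'$ and $d''$ commute. By \eqref{eq:rel}, the square of each takes $\phi$ to the map $b\mapsto\sum_ju_j\phi(y_jb)$. Hence $d^2=(d')^2-(d'')^2=0$.

\begin{lemma}\label{lem:res}
The complex $C_\bullet(N_1,\tA)$, augmented by multiplication, is a resolution of $N_1$. If $N_1$ is flat over $S$, then $H_i(C_\bullet(N_1,N_2))=\Tor^{\tA}_i(N_1,N_2)$.
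\end{lemma}

\begin{proof}
The terms of $C_\bullet(\tA,\tA)\to\tA\to0$ are graded bimodules that are finitely generated and projective on each side. Applying $-\otimes_{\tA}R$ gives the augmented Koszul complex of $A$, which is exact \cite[2.6.1]{BGS}. By the graded Nakayama lemma, the original complex is exact. It splits as a complex of left modules, so it stays exact after applying $N_1\otimes_{\tA}-$. If $N_1$ is flat over $S$, the result is a flat resolution.
\end{proof}

\begin{definition}\label{def:loc}\cite[2.1, 2.3, \& 2.6]{BLPPW}
A {\bf localization algebra} is a finitely generated graded $S$-algebra $Z$ together with a finite family of graded $S$-algebra homomorphisms $h_\sigma\colon Z\to S$, which we call its characters. Its arrangement consists of the subspaces $H_\sigma=h_\sigma^*(U^*)\subset Z_2^*$. Let $Z^!$ be a second localization algebra, over $\Sym U^!$. A {\bf duality} between the two is a perfect pairing of $Z_2^*$ with $(Z_2^!)^*$ and a bijection $\sigma\mapsto\sigma^!$ of index sets, such that $H^!_{\sigma^!}=H_\sigma^\perp$ and the kernels of the projections to $U^*$ and $(U^!)^*$ are each other's annihilators.
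\end{definition}

Once the pairing is fixed, the bijection is unique up to permuting indices that have the same subspace.

\section{The Dirac element and flexibility}\label{sec:dirac}

In this section we prove Theorem \ref{first}. To keep the two sides symmetric, we start with arbitrary subspaces $V\subset Z(A)_2$ and $V^!\subset Z(A^!)_2$. Let $\tA$ be the deformation of $A$ over $V^!$, and $\tA^!$ the deformation of $A^!$ over $V$. Let $\{x_i\}$ be a basis of $V$, let $\{u_i^!\}$ be the dual basis of $U^!:=V^*$, and let $S^!=\Sym U^!$. In the ordinary tensor product of algebras $\tA\otimes\tA^!$, put
\[\ep=\sum_\al e_\al\otimes e_\al\qquad\text{and}\qquad D=\sum_aa\otimes a^* .\]
We call $D$ the {\bf Dirac element}. Note that $D=\ep D\ep$.

\begin{lemma}\label{lem:square}
Given any lifts $\zeta_i\in\tA_2$ of the $x_i$, there are lifts $\zeta^!_j\in\tA^!_2$ of the $y_j$ such that
\begin{equation}\label{eq:square}
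D^2=\Omega\ep,\qquad\text{where}\qquad \Omega=\sum_i\zeta_i\otimes u_i^!+\sum_ju_j\otimes\zeta_j^! .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\al,\be\in\cI$. Extend a basis $\{w_k\}$ of $e_\al We_\be$ by elements $\{c_l\}$ to a basis of $e_\al M\otimes_RMe_\be$, and let $\{w_k^*,c_l^*\}$ be the dual basis. Then $c_l^*\in W^\perp$, and the paths from $\al$ to $\be$ contribute
\[\sum_kw_k\otimes w_k^*+\sum_lc_l\otimes c_l^*\]
to $D^2$. We apply \eqref{eq:rel} to $w_k$ and its analogue to $c_l^*$. The contribution is zero if $\al\ne\be$, and if $\al=\be$ it is
\[\sum_ju_je_\al\otimes\Big(\sum_k\langle w_k,y_j\rangle w_k^*\Big)+\sum_i\Big(\sum_l\langle x_i,c_l^*\rangle c_l\Big)\otimes u_i^!e_\al .\]
The sums in parentheses are lifts of $y_je_\al$ and $x_ie_\al$. Summing over $\al$ proves \eqref{eq:square} for one choice of the $\zeta_i$. Any other choice is obtained by adding $\sum_jr_{ij}u_j$ to $\zeta_i$, with $r_{ij}\in R$. Since $(r\otimes1)\ep=(1\otimes r)\ep$, we can compensate by subtracting $\sum_ir_{ij}u_i^!$ from $\zeta_j^!$.
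\end{proof}

\begin{proposition}\label{prop:sym}
Every element of $V$ lifts to $Z(\tA)_2$ if and only if every element of $V^!$ lifts to $Z(\tA^!)_2$. More precisely, if the $\zeta_i$ in \eqref{eq:square} are central, then so are the $\zeta_j^!$.
\end{proposition}

\begin{proof}
All of the lifts in Lemma \ref{lem:square} commute with $R$, so $\Omega$ commutes with $\ep$. If the $\zeta_i$ are central, then
\[0=[D^2,D]=[\Omega,D]=\sum_{j,a}u_ja\otimes[\zeta_j^!,a^*].\]
The elements $u_ja$ are linearly independent by Theorem \ref{thm:flat}. Hence $\zeta_j^!$ commutes with every $a^*$, and is central. The converse follows by symmetry.
\end{proof}

\begin{definition}
The pair $(V,V^!)$ is {\bf compatible} if it satisfies the equivalent conditions of Proposition \ref{prop:sym}.
\end{definition}

From now on we assume that $(V,V^!)$ is compatible. Let $L\subset Z(\tA)_2$ be the preimage of $V$, and $L^!\subset Z(\tA^!)_2$ the preimage of $V^!$. The kernel of $\tA_2\to A_2$ is $R\otimes U$. Since the quiver is connected and the $u_ja$ are independent, the central part of this kernel is $1\otimes U$. We therefore have exact sequences
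\begin{equation}\label{eq:exact}
0\to U\to L\to V\to0\qquad\text{and}\qquad 0\to U^!\to L^!\to V^!\to0 .
\end{equation}

\begin{theorem}\label{thm:pairing}
There is a unique $\Omega\in L\otimes U^!+U\otimes L^!$ such that $D^2=\Omega\ep$. It is nondegenerate as an element of $L\otimes L^!$.
\end{theorem}

\begin{proof}
For existence, take central lifts in Lemma \ref{lem:square}. By \eqref{eq:exact}, the sets $\{\zeta_i,u_j\}$ and $\{u_i^!,\zeta_j^!\}$ are bases of $L$ and $L^!$, so $\Omega$ is nondegenerate.

For uniqueness, suppose that $\Theta=\sum\eta_i\otimes u_i^!+\sum u_j\otimes\eta_j^!$ satisfies $\Theta\ep=0$, with $\eta_i\in L$ and $\eta^!_j\in L^!$. Reducing the first factor modulo $U$ gives $\sum_{i,\al}\bar\eta_ie_\al\otimes u_i^!e_\al=0$, so $\eta_i\in U$. Likewise $\eta_j^!\in U^!$. Multiplication by $\ep$ is injective on $U\otimes U^!$, so $\Theta=0$.
\end{proof}

We use $\Omega$ to identify $L^!$ with $E:=L^*$. The two bases in the proof are then dual to each other, and $U^!$ is the annihilator of $U$.

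\begin{corollary}\label{cor:pairing}
Theorem \ref{first} holds.
\end{corollary}

\begin{proof}
Take $V^!=Z(A^!)_2$, and let $V$ be the image of $Z(\tA)_2$. By Proposition \ref{prop:sym}, the deformation of $A^!$ over a subspace of $Z(A)_2$ is flexible exactly when that subspace lies in $V$. The pair $(V,V^!)$ is compatible, with $L=Z(\tA)_2$ and $L^!=Z(\tA^!)_2$, so Theorem \ref{thm:pairing} supplies the pairing.
\end{proof}

\section{Finite global dimension and GM duality}\label{sec:finite}

Throughout this section $A$ is finite-dimensional and of finite global dimension. Equivalently, both $A$ and $A^!$ are finite-dimensional, so everything that we prove applies to both sides. Let $K$ be the fraction field of $S$, let $\bar K$ be an algebraic closure, and let $B=\tA\otimes_S\bar K$. The {\bf dimension vector} of a finite-dimensional right $B$-module $N$ is $(\dim_{\bar K}Ne_\al)_{\al\in\cI}$.

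Our first step is an elementary analogue of Quillen's theorem on the $K$-theory of filtered rings \cite[\S 6]{Q}.

\begin{lemma}\label{lem:K0}
The dimension vector is an isomorphism from the Grothendieck group of finite-dimensional $B$-modules to $\Z^\cI$.
\end{lemma}

\begin{proof}
The resolution $C_\bullet(N,\tA)$ of Lemma \ref{lem:res} is finite. Its $i^{\text{th}}$ term is a sum of modules $e_\be B$, with multiplicities $\sum_\al\dim_{\bar K}(Ne_\al)\dim(e_\al A^!_ie_\be)$. Thus the class of $N$ is a linear function of its dimension vector, which proves injectivity. The dimension vectors of the $e_\be B$ are the rows of $\Hilb_A(1)$, which is invertible over $\Z$ by \eqref{eq:hilb}. This proves surjectivity.
\end{proof}

In particular, $B$ has exactly $n$ simple modules. We index them by their dimension vectors, which form a basis $\Sigma$ of $\Z^\cI$.

\begin{proposition}\label{prop:char}
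For each $\sigma\in\Sigma$, the center $Z(\tA)$ acts on the corresponding simple module through a graded $S$-algebra homomorphism $h_\sigma\colon Z(\tA)\to S$.
\end{proposition}

\begin{proof}
By Schur's lemma it acts through a homomorphism $h_\sigma\colon Z(\tA)\to\bar K$. Twisting a simple module by an element of $\operatorname{Gal}(\bar K/K)$ preserves its dimension vector, and hence its isomorphism class. So $h_\sigma$ takes values in $K$. The ring $Z(\tA)$ is finite over the integrally closed ring $S$, so the values lie in $S$. Finally, $\ker h_\sigma$ lies over the zero ideal in a finite extension. It is therefore a minimal prime, and so is homogeneous. Thus the decomposition $Z(\tA)=S\oplus\ker h_\sigma$ is graded.
\end{proof}

These characters make $Z(\tA)$ into a localization algebra. Let $H_\sigma\subset E$ be the image of the dual of $h_\sigma\colon L\to U$. We define $\bar K^!$, $\Sigma^!$, $h^!_\tau$, and $H^!_\tau\subset E^*$ in the same way.

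\begin{theorem}\label{thm:GM}
There is a bijection $\sigma\mapsto\sigma^!$ from $\Sigma$ to $\Sigma^!$ such that $H^!_{\sigma^!}=H_\sigma^\perp$.
\end{theorem}

\begin{proof}
Since $S$ is concentrated in even degrees, $B$ is $\Z/2$-graded. Its radical is graded, and the parity automorphism permutes the $n$ matrix factors of its semisimple quotient. Up to isomorphism and parity shift, there is one simple $\Z/2$-graded module for each orbit of factors. To a graded module $N$ we attach its superdimension vector, whose $\al$ entry is the dimension of the even part of $Ne_\al$ minus that of the odd part. For the modules $e_\be B$ these vectors are the rows of $\Hilb_A(-1)$, which span $\Q^\cI$ by \eqref{eq:hilb}. So the superdimension vectors of the simple graded modules span $\Q^\cI$, and there must be $n$ orbits. We conclude that each simple module $N_\sigma$ admits a $\Z/2$-grading, and that the resulting superdimension vectors $s_\sigma$ form a basis of $\Q^\cI$.

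The matrix of dot products $(s_\sigma\cdot\tau)_{\sigma\in\Sigma,\,\tau\in\Sigma^!}$ is therefore invertible. A nonzero term in the expansion of its determinant gives a bijection with $s_\sigma\cdot\sigma^!\ne0$ for all $\sigma$.

Fix $\sigma$, and let $N^!_\tau$ be the simple module indexed by $\tau=\sigma^!$. Let $F$ be the fraction field of the domain $\bar K\otimes\bar K^!$. Extending scalars to $F$ in
\[(N_\sigma\otimes N^!_\tau)\ep=\bigoplus_\al N_\sigma e_\al\otimes N^!_\tau e_\al\]
gives a finite-dimensional vector space. We grade it using $N_\sigma$ alone, so that its superdimension is $s_\sigma\cdot\tau\ne0$. An odd operator on this space cannot be invertible. But $D$ acts as an odd operator whose square is the scalar
\[(h_\sigma\otimes h^!_\tau)(\Omega)\in U\otimes U^!\subset F .\]
This scalar is therefore zero, which says that $H_\sigma$ and $H^!_\tau$ are orthogonal. Their dimensions are $\dim U$ and $\dim U^!$, which add up to $\dim E$ by \eqref{eq:exact}.
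\end{proof}

\begin{corollary}\label{cor:GM}
Theorem \ref{second} holds. Moreover, the localization algebras of the universal deformations of $A$ and $A^!$ are dual if and only if $A$ is flexible.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:GM} to the pair of Corollary \ref{cor:pairing}. The condition on kernels in Definition \ref{def:loc} holds because $U^!$ is the annihilator of $U$. If $A$ is flexible, then both deformations are universal. Conversely, a duality for the two universal deformations forces $\dim Z(\tA)_2=\dim Z(A^!)_2+\dim Z(A)_2$, and then $V=Z(A)_2$ by \eqref{eq:exact}.
\end{proof}

\begin{remark}
For standard Koszul $A$ we recover the constructions of \cite{BLPPW}. The deformed standard module $\tilde\Delta_\al$ is free over $S$ and has a central character $h_\al$ \cite[5.3 \& 5.6]{BLPPW}. The dimension vectors of these modules are unitriangular, so they give a basis of the Grothendieck group of $B$ that respects its decomposition by central characters. Hence the families $(h_\al)$ and $(h_\sigma)$ agree, with multiplicities.

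The order on $\cI$ is reversed for $A^!$, so $(\tilde\Delta_\al\otimes\tilde\Delta_\al^!)\ep=S\otimes S^!$ is purely even, and $D$ kills it. Thus $(h_\al\otimes h^!_\al)(\Omega)=0$. If we choose $\zeta_i\in\ker h_\al$ in \eqref{eq:square}, it follows that $\zeta_j^!\in\ker h^!_\al$. In the flexible case, this identifies our pairing with the one in \cite[\S 7]{BLPPW}.
\end{remark}

\section{Homomorphisms between the centers}\label{sec:gauss}

In this section we prove Theorem \ref{third}. We return to an arbitrary Koszul algebra and an arbitrary compatible pair. The idea is to perturb the Koszul resolution of $\tA$ so that it acquires an action of the even center of $\tA^!$.

Let $P=\Sym L=\C[E]$ and $P^!=\Sym L^!=\C[E^*]$. Let $J$ and $J^!$ be the kernels of the maps to $\tA$ and $\tA^!$, and let $X=\Spec P/J$ and $X^!=\Spec P^!/J^!$. For $f\in P$, let $\nabla f\colon E\to E^*$ be its differential. Define a ring homomorphism $\theta\colon P^!\to P\otimes P=\C[E\times E]$ by
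\[\theta(v)(\chi_1,\chi_2)=\int_0^1(\partial_vf)\big(s\chi_1+(1-s)\chi_2\big)\,ds\qquad\text{for } v\in L^!=E .\]
Write $p'=p\otimes1$ and $p''=1\otimes p$, and let $m$ denote multiplication. If $\Omega=\sum_kz_k\otimes z_k^!$ and $g\in P^!$, then
\begin{equation}\label{eq:theta}
\sum_k(z_k'-z_k'')\,\theta(z_k^!)=f'-f''\qquad\text{and}\qquad m(\theta(g))=g(\nabla f).
\end{equation}

Let $N_1$ be a right $\tA$-module and $N_2$ a left $\tA$-module, both flat over $S$ and both annihilated by $f$. The ring $P\otimes P$ acts on $N_1\otimes N_2$, and we let $S^!\subset P^!$ act through $\theta$. Define
\[\hat C=\big\{\phi\in\Hom_{S^!}(\tA^!,N_1\otimes N_2)\;\big|\;\phi(e_\al\tA^!e_\be)\subset N_1e_\al\otimes e_\be N_2\text{ for all }\al,\be\big\}.\]
Define $C=C^f(N_1,N_2)$ in the same way, with $N_1\otimes_SN_2$ in place of $N_1\otimes N_2$. Put $t_j=u_j'-u_j''$. Since each $e_\al\tA^!e_\be$ is free over $S^!$, we have $C=\hat C/\sum_jt_j\hat C$.

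Both spaces are $\Z/2$-graded by the parity of $\tA^!$. The formulas \eqref{eq:d}, with $i$ the parity of $\phi$, define an odd operator $d$ on each of them. We let $c\in Z(\tA^!)_\ev$ act by $(c\phi)(b)=\phi(cb)$; in particular, $P^!$ acts through $P^!/J^!$. This action, the action of $P\otimes P$, and $d$ all commute with one another.

\begin{lemma}\label{lem:action}
We have $d^2=0$ on $C$. On the homology $H(C)$, every $g\in P^!$ acts in the same way as $\theta(g)$.
\end{lemma}

\begin{proof}
On $\hat C$, the identity $D^2=\Omega\ep$ gives
\[\big((d')^2\phi\big)(b)=\sum_{a,c}(ac)'\phi(a^*c^*b)=\sum_kz_k'\phi(z_k^!b).\]
Similarly, $((d'')^2\phi)(b)=\sum_kz_k''\phi(bz_k^!)$. The $z_k^!$ are central and $f'-f''$ acts by zero, so \eqref{eq:theta} yields
\[d^2=\sum_k(z_k'-z_k'')\big(z_k^!-\theta(z_k^!)\big).\]
Now use the expression \eqref{eq:square} for $\Omega$. The operators $u_i^!-\theta(u_i^!)$ vanish by $S^!$-linearity, which leaves
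\begin{equation}\label{eq:d2}
d^2=\sum_jt_j\delta_j,\qquad\text{where}\qquad\delta_j=\zeta_j^!-\theta(\zeta_j^!).
\end{equation}
This proves the first claim.

For the second, it suffices to show that each $\delta_j$ kills $H(C)$. Let $\phi\in\hat C$ lift a cycle of $C$, so that $d\phi=\sum_jt_j\psi_j$ for some $\psi_j\in\hat C$. By \eqref{eq:d2},
\[\sum_jt_j(\delta_j\phi-d\psi_j)=0 .\]
The $t_j$ form a regular sequence in $S\otimes S$, over which $N_1\otimes N_2$ is flat. So in any relation $\sum_jt_jn_j=0$ in $N_1\otimes N_2$, each $n_j$ lies in $\sum_lt_l(N_1\otimes N_2)$. Applying this to the values of the displayed maps, we find that $\delta_j\phi=d\psi_j$ in $C$.
\end{proof}

\begin{lemma}\label{lem:filt}
There is a filtration $C=F^0\supset F^1\supset\cdots$ by subcomplexes, natural in $N_1$ and $N_2$, such that $H(F^p/F^{p+1})$ is $\Tor^{\tA}_p(N_1,N_2)$, placed in the parity of $p$. If these groups vanish for all $p\ge p_0$, then $F^{p_0}$ is acyclic.
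\end{lemma}

\begin{proof}
Lifting homogeneous bases of the spaces $e_\al A^!e_\be$ identifies $C$ with $\prod_{i\geq 0}C_i$, where $C_i=C_i(N_1,N_2)$. The product of an arrow and a basis element of degree $p$ is given by the corresponding product in $A^!$, plus an $S^!$-linear combination of basis elements of degrees $p-1,p-3,\dots$. Hence
\[d=d_{-1}+d_1+d_3+\cdots,\qquad d_k(C_i)\subset C_{i+k},\]
where $d_{-1}$ is the differential of Lemma \ref{lem:res}.

Let $Z_p\subset C_p$ be the kernel of $d_{-1}$, and put $F^p=Z_p\times\prod_{i>p}C_i$. This is a subcomplex, and
\[F^p/F^{p+1}=Z_p\oplus C_{p+1}/Z_{p+1}.\]
The differential from the second summand to the first is induced by $d_{-1}$, so it is injective. Since $d^2=0$, the differential in the other direction vanishes. The homology is thus $Z_p/d_{-1}C_{p+1}$, which is the required $\Tor$ group by Lemma \ref{lem:res}.

Under the last hypothesis, given a cycle $\phi\in F^{p_0}$, we can successively choose $\psi_p\in F^p$ with $\phi-d(\psi_{p_0}+\dots+\psi_p)\in F^{p+1}$. The sum $\sum_p\psi_p$ is finite in each factor of the product, and its boundary is $\phi$.
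\end{proof}

\begin{theorem}\label{thm:gauss}
For each $f\in J$ there is a canonical ring homomorphism $\gamma_f\colon Z(\tA^!)_\ev\to Z(\tA)$ that takes the image of each $g\in P^!$ to the image of $g(\nabla f)$. In particular, $g(\nabla f)\in J$ for all $f\in J$ and $g\in J^!$.
\end{theorem}

\begin{proof}
Take $N_1=N_2=\tA$. The outer actions on $\tA\otimes_S\tA$ make $C$ into a complex of $\tA$-bimodules. By Lemma \ref{lem:filt}, the subcomplex $F^1$ is acyclic and $\phi\mapsto m(\phi(1))$ is a bimodule isomorphism $H(C)\to\tA$. The ring $Z(\tA^!)_\ev$ acts on $H(C)$ by bimodule endomorphisms, and the ring of bimodule endomorphisms of $\tA$ is $Z(\tA)$. This defines $\gamma_f$. By Lemma \ref{lem:action} and \eqref{eq:theta}, an element $g\in P^!$ acts on $\tA$ as multiplication by $g(\nabla f)$.
\end{proof}

The next corollary completes the proof of Theorem \ref{third}.

\begin{corollary}\label{cor:tangent}
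For every closed point $\chi\in X$, we have $(T_\chi X)^\perp\subset X^!$.
\end{corollary}

\begin{proof}
Each element of $(T_\chi X)^\perp$ has the form $\nabla f(\chi)$ with $f\in J$. If $g\in J^!$, then $g(\nabla f)$ lies in $J$, and so vanishes at $\chi$.
\end{proof}

\section{Koszul duality and projective duality}\label{sec:proj}

Let $Y\subset E$ be an irreducible closed cone. Its {\bf projective dual} $Y^\vee\subset E^*$ is the closure of the union of the spaces $(T_\chi Y)^\perp$, where $\chi$ ranges over any dense open set of smooth points of $Y$. This is again an irreducible cone, and the biduality theorem says that $Y^{\vee\vee}=Y$ \cite[Ch.~1, Theorem 1.1]{GKZ}. We allow the cones $\{0\}$ and $E$, whose duals are $E^*$ and $\{0\}$.

If $Y$ is a generically reduced component of $X$, then $Y^\vee\subset X^!$ by Corollary \ref{cor:tangent}. Along a nonreduced component the Zariski tangent spaces are too large for this argument. In this section we treat such components by applying the construction of Section \ref{sec:gauss} to simple modules.

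\begin{lemma}\label{lem:bounded}
Suppose that $\tA^!$ is a finitely generated $P^!$-module. If $N_1$ and $N_2$ are flat over $S$, then $\Tor_i^{\tA}(N_1,N_2)=0$ for $i\gg0$.
\end{lemma}

\begin{proof}
Let $C^{(0)}=C_\bullet(N_1,N_2)$. Precomposition with $y_1,\dots,y_q$ gives commuting chain endomorphisms of degree $-2$. By Lemma \ref{lem:action} with $f=0$, they vanish on homology. Let $C^{(j)}$ be the mapping cone of $y_j$ acting on $C^{(j-1)}$. The long exact sequences show that every $y_l$ acts nilpotently on every $H(C^{(j)})$.

Up to a shift, $C^{(q)}$ is the sum of the spaces of $R$-bimodule maps $A^!_i\otimes\Lambda^kV^!\to N_1\otimes_SN_2$, placed in degree $i+k$. Give it the increasing filtration by $i+2k$. The subquotients are obtained by applying an exact functor to the graded pieces of the Koszul complex of $y_1,\dots,y_q$ on $A^!$. By hypothesis $A^!$ is finitely generated over $\Sym V^!$, so all but finitely many of these pieces are exact. Thus $H(C^{(q)})$ is bounded.

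If $H(C^{(j)})$ is bounded, then $y_j\colon H_{i+2}(C^{(j-1)})\to H_i(C^{(j-1)})$ is an isomorphism for $i\gg0$. As $y_j$ is nilpotent, $H(C^{(j-1)})$ is bounded as well. Descending induction on $j$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:proj}
Suppose that $\tA$ and $\tA^!$ are finitely generated modules over $P$ and $P^!$. Then $Y^\vee\subset X^!$ for every irreducible component $Y$ of $X$, taken with its reduced structure.
\end{theorem}

\begin{proof}
Let $\fp\subset P$ be the ideal of $Y$. It is minimal over the annihilator $J$ of $\tA$, so $\tA_\fp$ is a nonzero algebra of finite length over $P_\fp$. It is also an associated prime of $\tA$, which is torsion-free over $S$, so $\fp\cap S=0$. Every $\tA_\fp$-module is therefore a vector space over the fraction field of $S$, and is flat over $S$.

For right and left $\tA_\fp$-modules of finite length, $\Tor$ over $\tA$ agrees with $\Tor$ over $\tA_\fp$. By Lemma \ref{lem:bounded}, the sum
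\[\eu(N_1,N_2)=\sum_i(-1)^i\operatorname{length}_{P_\fp}\Tor_i^{\tA}(N_1,N_2)\]
is finite. It is additive in each variable, and $\eu(\tA_\fp,\tA_\fp)>0$. Hence there are simple modules $N_1$ and $N_2$ with $\eu(N_1,N_2)\ne0$. Both are annihilated by $\fp$.

Let $f\in\fp$, and consider $C=C^f(N_1,N_2)$ as a complex of $P_\fp\otimes P_\fp$-modules. This ring acts on the $\Tor$ groups through $m\colon P_\fp\otimes P_\fp\to P_\fp$, since $P_\fp$ is central. By Lemma \ref{lem:filt}, the module $H(C)$ has finite length, and all of its composition factors are the residue field of $P_\fp$, with the action through $m$. The lengths of its even and odd parts differ by $\eu(N_1,N_2)$, so $H(C)\neq0$.

Any $g\in J^!$ acts by zero on $C$. By Lemma \ref{lem:action}, $\theta(g)$ kills $H(C)$, and hence kills the residue field. This says that $g(\nabla f)\in\fp$. So $\nabla f(\chi)\in X^!$ for all $f\in\fp$ and $\chi\in Y$, and therefore $Y^\vee\subset X^!$.
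\end{proof}

\begin{corollary}\label{cor:proj}
Theorem \ref{fourth} holds.
\end{corollary}

\begin{proof}
Under either hypothesis, the dual of each component of $X$ lies in $X^!$, and by symmetry the dual of each component of $X^!$ lies in $X$. Let the $Y_i$ be the components of $X$ together with the duals of the components of $X^!$, and apply biduality.
\end{proof}

\section{Examples}\label{sec:ex}

We begin with algebras that are covered by Theorem \ref{second} but are not quasi-hereditary. Standard Koszul algebras that are not flexible can be found in \cite[6.2]{BLPPW}.

\begin{example}
Let $G$ have arrows $a_1,a_2\colon1\to2$ and $b\colon2\to1$, composed from left to right, with relations $ba_1=a_2b=0$. It is a quadratic monomial algebra, hence Koszul, and it is isomorphic to its dual. Its nonzero paths of length at least two are $a_1b$, $ba_2$, and $a_1ba_2$. For any connected standard Koszul algebra $A$, the product $A\otimes G$ therefore satisfies the hypotheses of Theorem \ref{second}. It has a nonzero cycle at every vertex, whereas a quasi-hereditary algebra has none at a maximal vertex.
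\end{example}

The next example shows that finite global dimension cannot be omitted from Theorem \ref{second}, even for flexible algebras.

\begin{example}\label{ex:conic}
Let $A=\C[a,b]/(a^2,b^2)$, so that $A^!=\C\langle s,t\rangle/(st+ts)$ and $Z(A^!)_2$ has basis $s^2,t^2$. The universal deformation is $\tA=\C[a,b]$, with $u_1=a^2$ and $u_2=b^2$. It is commutative, hence flexible. The element $\zeta=ab$ satisfies $\zeta^2=u_1u_2$, so there is no $S$-algebra homomorphism $Z(\tA)\to S$.

On the other side, $\tA^!$ is the generic Clifford algebra on two generators, with $u^!=st+ts$, and
\[\Omega=a^2\otimes s^2+b^2\otimes t^2+ab\otimes u^! .\]
Here $X$ is the cone over a conic, while $X^!$ is all of $E^*$. The dual cone $X^\vee$ is the discriminant $(u^!)^2=4s^2t^2$; compare \cite{K2}. Theorem \ref{fourth} holds with $Y_1=X$ and $Y_2=\{0\}$. In particular, one cannot require the $Y_i$ to be components of $X$.
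\end{example}

Both spectra can be nonlinear. The algebra in the next example is neither quasi-hereditary nor flexible.

\begin{example}
Take arrows $a_1,a_2\colon1\to2$ and $b_1,b_2\colon2\to1$, and put $p_{ij}=a_ib_j+b_ja_i$. Let $A$ be the quotient of the path algebra by $p_{12}$, $p_{21}$, and $p_{11}-p_{22}$. Then $A^!$ is the quotient by $p_{11}+p_{22}$. This is the preprojective algebra of the Kronecker quiver, which is Koszul. The Hilbert series of $e_\al A$ and $e_\al A^!$ are $(1+t)^2$ and $(1-t)^{-2}$.

Let $O_k$ be the weight $k$ part of the commutative ring $O=\C[a_1,a_2,b_1,b_2]$, where $a_i$ has weight $1$ and $b_j$ has weight $-1$. The path algebra surjects onto the conifold algebra
\[\Gamma=\begin{pmatrix}O_0&O_1\\O_{-1}&O_0\end{pmatrix},\qquad\text{with center}\qquad O_0=\C[p_{ij}]/(p_{11}p_{22}-p_{12}p_{21}).\]
The Hilbert series of $e_\al\Gamma$ is $(1+t)^2/(1-t^2)^3$. Comparing series, we see that $\Gamma$ is both a flat three-parameter deformation of $A$ and a flat one-parameter deformation of $A^!$. Since $O/(a_1b_1+a_2b_2)$ is a domain, a central element of $A^!$ has equal diagonal entries. So $Z(A^!)_2$ is the three-dimensional span of the $p_{ij}$, and $\tA=\Gamma$.

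The space $V$ is the line spanned by $p_{11}$ in the two-dimensional space $Z(A)_2=A_2$, and $\tA^!$ is a second copy of $\Gamma$. We have $\Omega=\sum p_{ij}\otimes p_{ij}$. Thus $X$ and $X^!$ are the cones over two projectively dual quadric surfaces. For $f=p_{11}p_{22}-p_{12}p_{21}$, the map $\gamma_f$ is an isomorphism of centers.
\end{example}

Finally, we return to the setting of Goresky and MacPherson.

\begin{example}
Let $A$ be the algebra of an integral block of parabolic category $\mathcal O$ for a general linear Lie algebra. By \cite[9.2 \& 9.9]{BLPPW}, it is flexible, its dual is an algebra of the same kind, and the two deformed centers are the equivariant cohomology rings $H_T^*(\mathcal X)$ and $H^*_{T^!}(\mathcal X^!)$ of two Spaltenstein varieties. These rings are concentrated in even degrees. By Theorem \ref{third}, every polynomial relation $f$ among the classes in $H^2_T(\mathcal X)$ gives a ring homomorphism
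\[H^*_{T^!}(\mathcal X^!)\longrightarrow H^*_T(\mathcal X)\]
that extends $v\mapsto\partial_vf$. This includes cases in which the source is not generated in degree two, as when $\mathcal X^!$ is the Grassmannian of planes in $\C^4$.
\end{example}

\begin{thebibliography}{BLPPW}
\small

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BLPPW]{BLPPW} T.~Braden, A.~Licata, C.~Phan, N.~Proudfoot, and B.~Webster, \emph{Localization algebras and deformations of Koszul algebras}, Selecta Math. \textbf{17} (2011); arXiv:0905.1335.

\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot, and B.~Webster, \emph{Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality}, Ast\'erisque \textbf{384} (2016); arXiv:1407.0964.

\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra \textbf{181} (1996), 315--328.

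\bibitem[C]{C} D.~Ciubotaru, \emph{Dirac cohomology for symplectic reflection algebras}, arXiv:1502.05671.

\bibitem[E]{E} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[F]{F} J.~Flake, \emph{Barbasch--Sahi algebras and Dirac cohomology}, arXiv:1608.07509.

\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov, and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[G]{G} P.~Goetz, \emph{Curved DG modules and matrix factorizations from noncommutative quadric hypersurfaces}, arXiv:2606.10146.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{On the spectrum of the equivariant cohomology ring}, Canad. J. Math. \textbf{62} (2010), 262--283.

\bibitem[HP]{HP} J.-S.~Huang and P.~Pand\v{z}i\'c, \emph{Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. \textbf{15} (2002), 185--202.

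\bibitem[KM]{KM} E.~Kowalenko and C.~Mautner, \emph{A category $\mathcal O$ for oriented matroids}, J. Comb. Algebra \textbf{7} (2023), 159--226.

\bibitem[K1]{K1} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES \textbf{105} (2007), 157--220.

\bibitem[K2]{K2} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[LR]{LR} J.~Lyu and R.~Rim\'anyi, \emph{Goresky--MacPherson duality for bow varieties of affine type A}, arXiv:2611.37714.

\bibitem[P]{P} L.~Positselski, \emph{Nonhomogeneous quadratic duality and curvature}, Funct. Anal. Appl. \textbf{27} (1993), 197--204.

\bibitem[Q]{Q} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\end{thebibliography}
\end{document}
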